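\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\GNP}{\mathrm{GNP}}
\newcommand{\IHP}{\mathrm{IHP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Generic Newton polygon with triangular base]{Generic Newton polygon for exponential sums with isosceles right triangular base: a short proof}
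\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$, and let $p\nmid d$ be a prime. Ren determined the generic Newton polygon $\GNP(\Delta)$ of the Artin--Schreier--Witt towers with polytope $\Delta$ on infinitely many intervals, assuming that $p$ has a small residue modulo $d$. We give a short proof of this theorem which works for every prime $p\nmid d$. The main step is the nonvanishing of one determinant. Its index set turns out to be stable under all six affine symmetries of $\Delta$, and this allows an induction which removes one triangular layer at a time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with the $L$-functions of Witt coverings of the two-dimensional torus. Fix a prime $p$, and write $X^P:=x^ay^b$ for $P=(a,b)$. Let
\[
f=\sum_{P\in\ZZ_{\ge0}^2}a_PX^P\in\overline\FF_p[x,y],
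\]
and let $\FF_q$, with $q=p^n$, be the field generated by its coefficients. The \emph{polytope} of $f$ is the convex hull of the origin and the exponents occurring in $f$. We mark Teichm\"uller lifts by a hat and put $\hat f:=\sum\hat a_PX^P$. A character $\chi:\ZZ_p\to\CC_p^\times$ of conductor $p^m$, where always $m\ge1$, gives the $L$-function
\[
L_f^*(\chi,s):=\prod_{z}\frac1{1-\chi\big(\Tr_{\QQ_{q^{\deg z}}/\QQ_p}\hat f(\hat z)\big)s^{\deg z}},
\]
where $z$ runs over the closed points of $\GG_m^2$ over $\FF_q$. It also gives the characteristic power series
\begin{equation}\label{eq:CL}
C_f^*(\chi,s):=\prod_{j\ge0}L_f^*(\chi,q^js)^{-(j+1)}.
\end{equation}

\begin{definition}
Let $v_q$ be the valuation with $v_q(q)=1$. We write $\NP(f,\chi)_C$ and $\NP(f,\chi)_{L^{-1}}$ for the Newton polygons of $C_f^*(\chi,s)$ and $L_f^*(\chi,s)^{-1}$ with respect to $p^{m-1}(p-1)v_q$. Slopes taken with respect to $v_q$ itself are called \emph{$q$-adic}.
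\end{definition}

For polynomials in one variable, Davis, Wan and Xiao \cite{DWX} enclosed $\NP(f,\chi)_C$ between a lower bound coming from Dwork's theory and an upper bound coming from a character of conductor $p$. Their two bounds touch periodically. In two variables the usual Hodge bound is in general too low for this. Ren \cite{Ren17} introduced an \emph{improved Hodge polygon} for triangles, and proved that a generic polynomial attains it at infinitely many points when the triangle is right isosceles and $p$ lies in a suitable residue class. The purpose of this paper is to simplify the proof of that theorem. The simplification also removes the condition on the residue class.

To state the results we need some notation.

\begin{notation}
Throughout, $d$ is a positive integer prime to $p$, and $\Delta$ is the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. The \emph{weight} of $P=(a,b)$ is $w(P):=(a+b)/d$. Put $\TT_1:=\{P\in\ZZ_{\ge0}^2\mid w(P)<1\}$. For $k\ge0$, the numbers of points of $\ZZ^2_{\ge0}$ of weight $<k$ and of weight $\le k$ are
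\[
\xx_k:=\frac{kd(kd+1)}2\quad\text{and}\quad \xx_k':=\xx_k+kd+1 .
\]
We call $f$ \emph{nondegenerate} if its polytope is $\Delta$ and its homogeneous part of degree $d$ has no repeated factor. Such polynomials form a Zariski open subset of the affine space of polynomials of degree $\le d$, and this subset contains $x^d+y^d$. For nondegenerate $f$, the function $L_f^*(\chi,s)^{-1}$ is a polynomial of degree $p^{2(m-1)}d^2$ by \cite[Theorem~1.3]{LWei}.
\end{notation}

\begin{definition}\label{def:GNP}
The \emph{generic Newton polygon} $\GNP(\Delta)$ is the pointwise infimum of $\NP(f,\chi)_{L^{-1}}$ over the pairs $(f,\chi)$ such that $f$ has polytope $\Delta$ and $L_f^*(\chi,s)^{-1}$ is a polynomial. (Nothing below changes if only nondegenerate $f$ are allowed.)
\end{definition}

\begin{theorem}\label{thm:GNP}
For every prime $p\nmid d$, the polygon $\GNP(\Delta)$ contains the points
\[
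\big(\xx_k+i,\ h_k+(p-1)ki\big)\qquad(k\ge0,\ 0\le i\le kd+1),
\]
where
\[
h_k:=\frac{(p-1)(k-1)k(k+1)d^2}{3}+k\sum_{P\in\TT_1}\fl{pw(P)}.
\]
\end{theorem}

This is \cite[Theorem~1.5]{Ren17} without the hypothesis $d\ge24(2p_0^2+p_0)$ on the residue $p_0$ of $p$ modulo $d$, and without the assumption $p>2d+1$ which is in force from Section~3 of that paper onwards. The ordinate is printed there as $h_k+ki$. The factor $p-1$ is required by the normalization, and it does appear in the proof in \cite[\S3]{Ren17}.

We also recover the distribution of generic slopes given in \cite[Theorem~1.6]{Ren17}, now for all $p>d$.

\begin{theorem}\label{thm:L}
Suppose that $p>d$. There is a dense open set of nondegenerate $f$ with the following property. Let $\chi$ have conductor $p^m$, put $K:=p^{m-1}$, and let $\alpha_1\le\alpha_2\le\cdots$ be the $q$-adic slopes of $L_f^*(\chi,s)^{-1}$. Then
\[
\begin{cases}
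\alpha_j=\frac kK&\text{if }\xx_k<j\le\xx_k'\text{ and }0\le k<K,\\[2pt]
\frac kK<\alpha_j<\frac{k+1}K&\text{if }\xx_k'<j\le\xx_{k+1}\text{ and }0\le k<K,\\[2pt]
\alpha_j=1&\text{if }\xx_K<j\le\xx_K'-2.
\end{cases}
\]
\end{theorem}

We keep the two-part plan of \cite{Ren17}. Theorem~\ref{thm:propagate} says that contact with the improved Hodge polygon at $\xx_1$ implies contact on all the intervals $[\xx_k,\xx_k']$. Its proof is Ren's adaptation of the argument of \cite{DWX}. However, we obtain the lower bound just by rescaling the basis of Dwork's Banach space, so the theory of minimal permutations in \cite[\S3]{Ren17} is not needed. The resulting formula for the polygon is the one Ren later used for parallelotopes \cite[\S3]{Ren20}.

Theorem~\ref{thm:generic} says that contact at $\xx_1$ holds generically. To prove it we expand a determinant around $x^d+y^d$; this is a reformulation of the passage to ``special combos'' in \cite[\S4]{Ren17}. What remains is a smaller determinant, indexed by a set $S$ of lattice points of $\Delta$. Its nonvanishing occupies all of \cite[\S5]{Ren17}, which studies the distribution of $S$ modulo $p_0$ and builds a matching in three stages. The new observation is that $S$ is stable under all permutations of the barycentric coordinates, and that for odd $p$ this property alone forces the nonvanishing. The proof, in Proposition~\ref{prop:layers}, is a short induction.

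For $p>d$, which includes the range treated in \cite{Ren17}, the argument is complete at the end of Section~\ref{sec:large}. Section~\ref{sec:small} adds the primes $p<d$. Apart from the degree formula above and standard $p$-adic Fredholm theory, we quote only Dwork's trace formula and Deligne's theorem on exponential sums. No result of \cite{Ren17} is used in the proofs.

We close with other related work. The Hodge bound is due to Adolphson--Sperber \cite{AS}, and the question of when it is attained was studied by Wan \cite{Wan} and, in towers, by Liu--Wan \cite{LWan}. Outside the ordinary case, generic polygons in one variable were found by Zhu \cite{Zhu03} and Blache--F\'erard \cite{BF}. In several variables, Zhu \cite{Zhu16} treated rectangles and Ren \cite{Ren20} treated parallelotopes, in both cases for large $p$. These two papers prove that a determinant is nonzero by isolating a leading monomial. We use the same device, after a specialization adapted to the symmetry of $S$. Recently Ren \cite{Ren26} showed, for any polytope and large $p$, that the generic slopes corresponding to Hodge slopes below one are within $O(1/p)$ of them. That estimate does not determine the exact heights in Theorem~\ref{thm:GNP}.

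\section{Dwork trace formula and a lower bound}

\begin{notation}
Let $E(t)=\exp\big(\sum_{i\ge0}t^{p^i}/p^i\big)\in\ZZ_p[[t]]$ be the Artin--Hasse series. Treating the coefficients $\underline a=(a_R)_{R\in\Delta\cap\ZZ^2}$ as variables, write
\[
\prod_RE(ta_RX^R)=\sum_{j\ge0}F_j\,t^j,\qquad F_j\in\ZZ_p[\underline a][x,y],
\]
and put $F_j:=0$ for $j<0$. The polynomial $F_j$ is homogeneous of degree $j$ in $\underline a$, and has degree at most $jd$ in $x,y$. Since $E(t)\equiv\exp(t)\pmod{t^p}$, we have
\begin{equation}\label{eq:Fj}
F_j=\frac1{j!}\Big(\sum_Ra_RX^R\Big)^j\qquad(0\le j<p).
\end{equation}
The symbol $[X^U]$ extracts the coefficient of $X^U$.
\end{notation}

Now fix $f$ with polytope $\Delta$, and fix $\chi$. Let $\pi$ be the uniformizer of $\ZZ_p[\chi(1)]$ with $E(\pi)=\chi(1)$. Our normalized valuation $p^{m-1}(p-1)v_q$ equals $v_\pi/n$. Let $\sigma$ be the Frobenius of $\ZZ_q[\chi(1)]$ which fixes $\pi$. Define a matrix $N$, with rows and columns indexed by $\ZZ_{\ge0}^2$, by
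\[
N_{P,Q}:=\pi^{\fl{w(Q)}-\fl{w(P)}}\sum_{j\ge0}\pi^j\,[X^{pP-Q}]F_j\big|_{a_R=\hat a_R}.
\]

\begin{theorem}[{Trace formula, \cite[Theorem~4.8]{LWan}}]
We have
\[
C_f^*(\chi,s)=\det(I-s\Psi),\quad\text{where}\quad\Psi:=N^{\sigma^{n-1}}\cdots N^\sigma N.
\]
\end{theorem}

The basis used in \cite{LWan} is $\pi^{w(P)}X^P$, whereas ours is $\pi^{\fl{w(P)}}X^P$. The change of basis is diagonal, bounded, and has bounded inverse, so it does not affect the Fredholm determinant.

\begin{notation}
For $P,Q\in\ZZ_{\ge0}^2$, put
\begin{align*}
\lambda(P)&:=\fl{pw(P)}-\fl{w(P)},\\
M_{P,Q}&:=[X^{pP-Q}]F_{\fl{pw(P)}-\fl{w(Q)}}\bmod p\ \in\FF_p[\underline a].
\end{align*}
We write $M_{P,Q}(f)$ for the value at the coefficients of $f$. Note that
\begin{equation}\label{eq:lambda}
\lambda(P)=(p-1)k+\fl{pj/d}\quad\text{if } d\,w(P)=kd+j\text{ with }0\le j<d.
\end{equation}
In particular, $\lambda(P)$ is a nondecreasing function of $w(P)$ and tends to infinity.
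\end{notation}

\begin{lemma}\label{lem:rows}
The entry $N_{P,Q}$ is divisible by $\pi^{\lambda(P)}$, and the quotient reduces modulo $\pi$ to $M_{P,Q}(f)$.
\end{lemma}

\begin{proof}
If $X^{pP-Q}$ occurs in $F_j$, then $j\ge pw(P)-w(Q)>\fl{pw(P)}-\fl{w(Q)}-1$. As $j$ is an integer, $j\ge\fl{pw(P)}-\fl{w(Q)}$.
\end{proof}

\begin{definition}
The \emph{improved Hodge polygon} $\IHP=\IHP(\Delta)$ is the convex polygon which starts at the origin and has slopes $\lambda(P)$ for $P\in\ZZ^2_{\ge0}$.

For an integer $\ell\ge1$, let $\cA_\ell$ be the finite collection of $\ell$-element sets $A\subset\ZZ_{\ge0}^2$ for which $\sum_{P\in A}\lambda(P)$ takes its least value $\IHP(\ell)$. Having fixed an ordering of $\ZZ^2_{\ge0}$, we form the finite matrices
\[
B_\ell:=\big(\det M_{A,A'}\big)_{A,A'\in\cA_\ell}\quad\text{and}\quad B_\ell^{[r]}:=B_\ell^{(p^{r-1})}\cdots B_\ell^{(p)}B_\ell .
\]
Here $M_{A,A'}$ is the submatrix with rows $A$ and columns $A'$, and the superscript $(p^i)$ raises each entry to the power $p^i$.
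\end{definition}

\begin{proposition}\label{prop:bound}
We have $\NP(f,\chi)_C\ge\IHP$. Equality holds at an integer $\ell\ge1$ if and only if $B_\ell^{[r]}(f)\ne0$ for $r=\#\cA_\ell$. In particular, whether equality holds at $\ell$ does not depend on $\chi$.
\end{proposition}

\begin{proof}
The operator $\Psi$ is completely continuous in the sense of \cite{Serre}, and the eigenvalues of $\bigwedge^\ell\Psi$ are the products of $\ell$ eigenvalues of $\Psi$ with distinct indices. Their least $\pi$-adic valuation is therefore $n\cdot\NP(f,\chi)_C(\ell)$.

By Lemma~\ref{lem:rows}, the matrix $\pi^{-\IHP(\ell)}\bigwedge^\ell N$ is integral. If the indices in $\cA_\ell$ are listed first, its reduction modulo $\pi$ is
\[
\begin{pmatrix}B_\ell(f)&*\\0&0\end{pmatrix}.
\]
Hence $\pi^{-n\IHP(\ell)}\bigwedge^\ell\Psi$ is integral, and its Fredholm determinant reduces to $\det\big(I-sB_\ell^{[n]}(f)\big)$. This proves the inequality, and shows that equality holds exactly when $B_\ell^{[n]}(f)$ is not nilpotent.

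Consider the semilinear map $\varphi(v):=(B_\ell(f)v)^{(1/p)}$ on $\FF_q^{\cA_\ell}$. Its iterates are $\varphi^r(v)=(B_\ell^{[r]}(f)v)^{(1/p^r)}$, so $\varphi^n=B_\ell^{[n]}(f)$. Finally, $\varphi$ is nilpotent if and only if $\varphi^r=0$ for $r$ equal to the dimension $\#\cA_\ell$.
\end{proof}

\section{Contact with the improved Hodge polygon}

In this section we show that a single point of contact between the two polygons produces infinitely many.

\begin{theorem}\label{thm:propagate}
Let $f$ be nondegenerate, and suppose that $\NP(f,\chi)_C$ meets $\IHP$ at $\xx_1$ for one character $\chi$. Then, for all $\chi$ and all $k\ge0$, the two polygons agree on $[\xx_k,\xx_k']$.
\end{theorem}

The proof follows two lemmas.

\begin{lemma}\label{lem:values}
For $k\ge0$ and $0\le i\le kd+1$, we have $\IHP(\xx_k+i)=h_k+(p-1)ki$.
\end{lemma}

\begin{proof}
Pairing $j$ with $d-j$ gives $\sum_{j=0}^{d-1}\fl{pj/d}=(p-1)(d-1)/2$, and by definition $\sum_{j=0}^{d-1}(j+1)\fl{pj/d}=h_1$. By \eqref{eq:lambda}, the sum of $\lambda(P)$ over $l\le w(P)<l+1$ is therefore
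\[
\sum_{j=0}^{d-1}(ld+j+1)\big((p-1)l+\fl{pj/d}\big)=(p-1)d^2\,l(l+1)+h_1 .
\]
Summing over $0\le l<k$ gives $\IHP(\xx_k)=h_k$. The next $kd+1$ slopes come from the points of weight $k$, and they equal $(p-1)k$.
\end{proof}

\begin{lemma}\label{lem:deligne}
Let $f$ be nondegenerate and let $\chi$ have conductor $p$. The $d^2$ $q$-adic slopes of $L_f^*(\chi,s)^{-1}$ fall into three groups:
\begin{enumerate}
\item one slope equal to $0$;
\item $2(d-1)$ slopes in $(0,1)$, symmetric under $\beta\mapsto1-\beta$;
\item $(d-1)^2$ slopes in $(0,2)$, symmetric under $\beta\mapsto2-\beta$.
\end{enumerate}
In particular, their sum is $d^2-d$.
\end{lemma}

\begin{proof}
Let $g$ be a polynomial over $\FF_q$ in $r$ variables, of degree $d$ prime to $p$, whose leading form defines a smooth projective hypersurface. (For $r=1$ the last condition is empty.) Let $L_g$ be its $L$-function on $\AAA^r$ for a nontrivial additive character. Deligne \cite[Th\'eor\`eme~8.4 and Lemme~8.5]{Deligne} proved that $L_g^{(-1)^{r-1}}$ is a polynomial of degree $(d-1)^r$ whose reciprocal roots have complex absolute value $q^{r/2}$.

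The coefficients of this polynomial lie in $\ZZ[\zeta_p]$. Complex conjugation replaces each reciprocal root $\alpha$ by $q^r/\alpha$. It also preserves the Newton polygon, because $\ZZ[\zeta_p]$ has only one prime above $p$. So the slopes are symmetric under $\beta\mapsto r-\beta$. They are positive, because $L_g\equiv(1-q^rs)^{-1}\equiv1$ modulo $\zeta_p-1$.

Removing the two axes from $\AAA^2$ gives
\[
L_f^*(\chi,s)^{-1}=(1-\zeta s)\cdot L_{f(x,0)}L_{f(0,y)}\cdot L_f^{-1},
\]
where the root of unity $\zeta$ is the contribution of the origin. These factors give the three groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:propagate}]
By Proposition~\ref{prop:bound}, we may take $\chi$ of conductor $p$ in both the hypothesis and the conclusion. Let $0=\beta_1\le\dots\le\beta_{d^2}$ be the slopes in Lemma~\ref{lem:deligne}. By \eqref{eq:CL}, the $q$-adic slopes of $C_f^*(\chi,s)$ are the numbers $\beta_t+j$ for $j\ge0$, each taken $j+1$ times.

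The polygon $\NP(f,\chi)_C$ lies on or above $\IHP$ and touches it at $\xx_1$, where the next slope of $\IHP$ is $p-1$. Hence at most $\xx_1$ of the $\beta_t$ are less than $1$. The first two groups account for $2d-1$ of these, so at most $\xx_1-(2d-1)$ lie in the third group. By symmetry, at most $\xx_1-(2d-1)$ of the $\beta_t$ exceed $1$. Since $d^2-\xx_1+(2d-1)=\xx_1+d-1$, we get
\begin{equation}\label{eq:ones}
\beta_{\xx_1}\le1\quad\text{and}\quad\beta_t=1\ \text{ for }\ \xx_1<t\le\xx_1+d-1 .
\end{equation}
Thus $\beta_1,\dots,\beta_{\xx_1}$ are the $\xx_1$ smallest $q$-adic slopes of $C_f^*(\chi,s)$. By hypothesis their sum is $h_1/(p-1)$.

Now select, with their multiplicities, all the slopes $\beta_t+j$ with $j\le k-2$, together with those with $j=k-1$ and $t\le\xx_1$. Their number is $d^2k(k-1)/2+k\xx_1=\xx_k$, and their sum is
\[
\sum_{j=0}^{k-2}(j+1)(jd^2+d^2-d)+k\Big((k-1)\xx_1+\frac{h_1}{p-1}\Big)=\frac{h_k}{p-1}.
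\]
At least $kd+1$ of the remaining slopes equal $k$: there are $k(d-1)$ from \eqref{eq:ones} with $j=k-1$, and $k+1$ from $\beta_1$ with $j=k$. It follows that
\[
\NP(f,\chi)_C(\xx_k+i)\le h_k+(p-1)ki\qquad(0\le i\le kd+1).
\]
Proposition~\ref{prop:bound} and Lemma~\ref{lem:values} give the opposite inequality.
\end{proof}

\section{The case when $p>d$}\label{sec:large}

It remains to show that the hypothesis of Theorem~\ref{thm:propagate} holds generically.

\begin{theorem}\label{thm:generic}
For every prime $p\nmid d$, there is a dense open set $\mathcal U$ of nondegenerate polynomials such that $\NP(f,\chi)_C$ meets $\IHP$ at $\xx_1$ for all $f\in\mathcal U$ and all $\chi$.
\end{theorem}

We prove this here for $p>d$, and in Section~\ref{sec:small} for $p<d$. In both cases the object to study is the polynomial $H:=\det M_{\TT_1,\TT_1}\in\FF_p[\underline a]$. On $\TT_1$ we have $\lambda(P)=\fl{pw(P)}<p$, so \eqref{eq:Fj} gives
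\begin{equation}\label{eq:H}
H(f)=\det\Big([X^{pP-Q}]\frac{f^{\lambda(P)}}{\lambda(P)!}\Big)_{P,Q\in\TT_1}.
\end{equation}
The next two subsections show that $H\ne0$ for every odd $p\nmid d$.

\subsection{Expansion around $x^d+y^d$}

\begin{notation}
Let $\eta$ be the permutation of $\{0,\dots,d-1\}^2$ given by multiplication by $p$ modulo $d$. Put
\[
S:=\TT_1\setminus\eta(\TT_1)\quad\text{and}\quad Y:=\eta(\TT_1)\setminus\TT_1 .
\]
When convenient, we identify a point $(a,b)$ with the triple $(a,b,d-a-b)$. The symmetric group $\mathfrak S_3$ acts on triples by permuting the coordinates.
\end{notation}

\begin{lemma}\label{lem:S}
The map $Q\mapsto(d,d)-Q$ is a bijection from $S$ to $Y$. The triples in $S$ have positive coordinates, and $S$ is stable under $\mathfrak S_3$.
\end{lemma}

\begin{proof}
Let $a^*\in\{0,\dots,d-1\}$ be the residue of $p^{-1}a$ modulo $d$. Inside $\{0,\dots,d-1\}^2$ we have
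\[
S=\{(a,b)\mid a+b<d\le a^*+b^*\},\qquad Y=\{(a,b)\mid a^*+b^*<d\le a+b\}.
\]
In both sets $a$ and $b$ are nonzero. So the smaller of the two sums is not divisible by $d$. Neither, then, is the larger, and all the inequalities are strict. Since $(d-a)^*=d-a^*$ for $0<a<d$, the first assertion follows.

If $a,b,c$ are positive with sum $d$, then $a^*+b^*+c^*$ is either $d$ or $2d$, and it is $2d$ exactly when $a^*+b^*>d$. Hence
\[
S=\{(a,b,c)\in\ZZ_{>0}^3\mid a+b+c=d,\ a^*+b^*+c^*=2d\},
\]
and this description is symmetric in $a,b,c$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $g=\sum g_RX^R$ be a polynomial of degree $\le d$ over an $\FF_p$-algebra, and put $g_R:=0$ for $R\notin\Delta$. There is a constant $\kappa\in\FF_p^\times$ such that
\[
H(x^d+y^d+\varepsilon g)\equiv \kappa\,\varepsilon^{\#S}\det\big(g_{(d,d)-Q-Q'}\big)_{Q,Q'\in S}\pmod{\varepsilon^{\#S+1}}.
\]
\end{lemma}

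\begin{proof}
Fix $P\in\TT_1$ and write $pP=(di,dj)+\eta(P)$. Multiply row $P$ of the matrix in \eqref{eq:H} by the unit $i!\,j!$. We will use that $x^{di'}y^{dj'}$ can divide $X^{pP-Q}$ only if $i'\le i$ and $j'\le j$.

Suppose that $\eta(P)\in\TT_1$. Then $\lambda(P)=i+j$. Modulo $\varepsilon$, only the term $x^{di}y^{dj}$ of $(x^d+y^d)^{i+j}$ contributes. So, modulo $\varepsilon$, the row has $1$ in column $\eta(P)$ and $0$ elsewhere.

Suppose that $\eta(P)\in Y$. Then $\lambda(P)=i+j+1$, and
\[
\frac{(x^d+y^d+\varepsilon g)^{i+j+1}}{(i+j+1)!}\equiv\frac{(x^d+y^d)^{i+j+1}}{(i+j+1)!}+\varepsilon g\,\frac{(x^d+y^d)^{i+j}}{(i+j)!}\pmod{\varepsilon^2}.
\]
The first summand contributes nothing, and in the second only the term $x^{di}y^{dj}$ contributes. So, modulo $\varepsilon^2$, the entry in column $Q$ is $\varepsilon g_{\eta(P)-Q}$.

Divide the rows of the second kind by $\varepsilon$ and set $\varepsilon=0$. Expanding along the rows of the first kind deletes the columns outside $S$ and leaves $\pm\det(g_{P'-Q})_{P'\in Y,\,Q\in S}$. By Lemma~\ref{lem:S} we may write $P'=(d,d)-Q'$ with $Q'\in S$.
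\end{proof}

\subsection{Removing one layer at a time}

In terms of triples, the index $(d,d)-Q-Q'$ is $(d,d,d)-Q-Q'$. Introduce one variable $t_k$ for each integer $1\le k\le d/3$, and choose
\[
g_R:=\begin{cases}t_k&\text{if $R$ is a permutation of }(k,k,d-2k)\text{ with }1\le k\le d/3,\\0&\text{otherwise.}\end{cases}
\]
This is well defined, since $k$ is the least coordinate of $R$. The following proposition is the main step of the paper.

\begin{proposition}\label{prop:layers}
Let $p$ be odd, and let $\Sigma$ be any $\mathfrak S_3$-stable set of triples of positive integers with sum $d$. Then the matrix
\[
G_\Sigma:=\big(g_{(d,d,d)-Q-Q'}\big)_{Q,Q'\in\Sigma}
\]
has nonzero determinant in $\FF_p[t_1,t_2,\dots]$.
\end{proposition}

\begin{proof}
We use induction on $\#\Sigma$; the empty determinant is $1$. Let $k$ be the smallest coordinate occurring in $\Sigma$, so $1\le k\le d/3$. Let $\Sigma_0$ be the outer layer of $\Sigma$, that is, the set of its points having a coordinate equal to $k$. Both $\Sigma_0$ and $\Sigma\setminus\Sigma_0$ are $\mathfrak S_3$-stable.

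The $(Q,Q')$ entry equals $t_k$ exactly when $Q+Q'$ is a permutation of $(d-k,d-k,2k)$. All coordinates are at least $k$, so in a position where the sum is $2k$, both $Q$ and $Q'$ have coordinate $k$. If, say, $Q=(a,b,k)$, then $a+b=d-k$, and the condition $Q+Q'=(d-k,d-k,2k)$ reads $Q'=(b,a,k)$. Thus the entry equals $t_k$ if and only if
\begin{center}
\emph{$Q'$ arises from $Q$ by fixing a coordinate equal to $k$ and swapping the other two.}
\end{center}
In particular, $t_k$ occurs only in the block $\Sigma_0\times\Sigma_0$. Let $J$ be the $0$--$1$ matrix recording its positions in this block. The coefficient of $t_k^{\#\Sigma_0}$ in $\det G_\Sigma$ is then
\[
\det J\cdot\det G_{\Sigma\setminus\Sigma_0}.
\]

The matrix $J$ is block diagonal, with one block for each $\mathfrak S_3$-orbit in $\Sigma_0$. If the points of an orbit have exactly one coordinate equal to $k$, or all three, then the block is a permutation matrix. If they have exactly two, then the orbit has three points and the block is
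\[
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},
\]
of determinant $2$. So $\det J\ne0$ in $\FF_p$, and $\det G_{\Sigma\setminus\Sigma_0}\neq0$ by induction.
\end{proof}

\begin{example}
Take $d=7$ and $p=17$, the running example of \cite{Ren17}. The set $S$ consists of the orbits of $(1,1,5)$ and $(1,2,4)$. These nine points form a single layer, and $\det J=-2$. Hence $H\big(x^7+y^7+\varepsilon(xy+x^5y+xy^5)\big)$ vanishes to order exactly $9$ at $\varepsilon=0$.
\end{example}

\subsection{Completion of the proofs}

By Lemma~\ref{lem:S}, Proposition~\ref{prop:layers} applies to $\Sigma=S$. Together with Lemma~\ref{lem:expand}, this gives
\begin{equation}\label{eq:Hodd}
H\ne0\quad\text{for every odd prime }p\nmid d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:generic} for $p>d$]
By \eqref{eq:lambda}, we have $\lambda\le p-2$ on $\TT_1$ and $\lambda\ge p-1$ outside $\TT_1$. So $\cA_{\xx_1}=\{\TT_1\}$, and $B_{\xx_1}$ is the $1\times1$ matrix $(H)$. If $d=1$, then $H=1$. Otherwise $p$ is odd, and $H\ne0$ by \eqref{eq:Hodd}. By Proposition~\ref{prop:bound}, we can take for $\mathcal U$ the set of nondegenerate $f$ with $H(f)\ne0$.
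\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GNP}, given Theorem~\ref{thm:generic}]
For a pair $(f,\chi)$ as in Definition~\ref{def:GNP}, formula \eqref{eq:CL} shows that the slopes of $L_f^*(\chi,s)^{-1}$ form a submultiset of those of $C_f^*(\chi,s)$. Hence $\NP(f,\chi)_{L^{-1}}\ge\NP(f,\chi)_C\ge\IHP$, and so $\GNP(\Delta)\ge\IHP$.

Given $k$, choose $f\in\mathcal U$ and a character $\chi$ with $p^{m-1}>k$. By Theorem~\ref{thm:propagate}, $\NP(f,\chi)_C$ agrees with $\IHP$ on $[\xx_k,\xx_k']$. So the first $\xx_k'$ $q$-adic slopes of $C_f^*(\chi,s)$ are at most $k/p^{m-1}<1$. The factors with $j\ge1$ in \eqref{eq:CL} have $q$-adic slopes at least $1$, so these first slopes all come from $L_f^*(\chi,s)^{-1}$. Thus $\NP(f,\chi)_{L^{-1}}$, and with it $\GNP(\Delta)$, agrees with $\IHP$ on $[\xx_k,\xx_k']$. The heights are given by Lemma~\ref{lem:values}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
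Take $f\in\mathcal U$. By Theorem~\ref{thm:propagate}, the polygon $\NP(f,\chi)_C$ has slope $(p-1)k$ on $[\xx_k,\xx_k']$. Since $p>d$, formula \eqref{eq:lambda} shows that the slopes of $\IHP$ on $[\xx_k',\xx_{k+1}]$ lie strictly between $(p-1)k$ and $(p-1)(k+1)$. The same holds for $\NP(f,\chi)_C$, which is convex, lies on or above $\IHP$, and meets it at both ends of this interval. Dividing by $K(p-1)$ gives the $q$-adic slopes of $C_f^*(\chi,s)$.

By \eqref{eq:CL}, $L_f^*(\chi,s)^{-1}$ has the same $q$-adic slopes below $1$. In particular it has slope $0$ once, so the factor $L_f^*(\chi,qs)^{-2}$ accounts for exactly two of the slopes equal to $1$. The others belong to $L_f^*(\chi,s)^{-1}$.
\end{proof}

\section{The case when $p<d$}\label{sec:small}

Two further points arise for small primes. The collection $\cA_{\xx_1}$ now contains sets other than $\TT_1$, and \eqref{eq:Hodd} does not cover $p=2$. We treat them in turn.

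\begin{lemma}\label{lem:degree}
If $H\ne0$, then the polynomial matrix $B_{\xx_1}^{[r]}$ is nonzero for every $r\ge1$.
\end{lemma}

\begin{proof}
For $A\in\cA_{\xx_1}$ put $\nu(A):=\sum_{P\in A}\fl{w(P)}$. This is zero for $A=\TT_1$ and positive for every other $A$. Since $M_{P,Q}$ is homogeneous of degree $\fl{pw(P)}-\fl{w(Q)}$ in $\underline a$, the minor $\det M_{A,A'}$ is homogeneous of degree $h_1+\nu(A)-\nu(A')$.

The $(\TT_1,\TT_1)$ entry of $B_{\xx_1}^{[r]}$ is the sum of the products $\prod_{i=0}^{r-1}(\det M_{A_{i+1},A_i})^{p^i}$ over all sequences $A_0,\dots,A_r$ in $\cA_{\xx_1}$ with $A_0=A_r=\TT_1$. Such a product is homogeneous of degree
\[
(1+p+\dots+p^{r-1})h_1-\sum_{i=1}^{r-1}(p^i-p^{i-1})\nu(A_i).
\]
Only the constant sequence attains the largest of these degrees. Its contribution is a power of $H$, which therefore cannot cancel.
\end{proof}

\begin{lemma}\label{lem:two}
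If $p=2$ and $d=2e+1\ge3$, then $H\ne0$.
\end{lemma}

\begin{proof}
Choose $\theta\in\overline\FF_2^\times$ of order greater than $2e$, and put
\[
f_1:=\prod_{i=1}^e(x-\theta^i),\qquad f_2:=\prod_{j=1}^e(y-\theta^j),\qquad f_3:=\prod_{k=1}^{e-1}(y-\theta^kx).
\]
We show that the matrix in \eqref{eq:H} is invertible for
\[
f:=xf_1(x^2,y^2)+yf_2(x^2,y^2)+xyf_3(x^2,y^2).
\]
View a vector in its kernel as a polynomial $u=\sum_{Q\in\TT_1}u_QX^Q$ of degree $\le2e$. The rows $P=(a,b)$ with $a+b\le e$ have $\lambda(P)=0$, and say that $u_{2P}=0$. So
\[
u=xu_1(x^2,y^2)+yu_2(x^2,y^2)+xyu_3(x^2,y^2)\quad\text{with }\deg u_1,\deg u_2,\deg u_3\le e-1 .
\]
The rows with $e<a+b\le2e$ have $\lambda(P)=1$, and say that $[X^{2P}](fu)=0$. Equivalently, the polynomial
\[
V:=xf_1u_1+yf_2u_2+xyf_3u_3
\]
has degree at most $e$.

We use the following interpolation fact. If a polynomial of degree $\le r$ has, on $r+1$ distinct vertical lines, at least $r+1,r,\dots,1$ zeros respectively, then it is zero. Indeed, one can divide it by the equations of these lines in turn.

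Both $xf_1$ and $yf_2$ vanish on the grid $\{0,\theta,\dots,\theta^e\}^2$. The zeros of $xyf_3$ on this grid are the points on the axes and the points $(\theta^i,\theta^j)$ with $j>i$. So $V$ has at least $e+1,e,\dots,1$ zeros on the lines $x=0,\theta,\dots,\theta^e$, and hence $V=0$. Then $u_3$ vanishes at the other grid points, namely $(\theta^i,\theta^j)$ with $1\le j\le i\le e$, and hence $u_3=0$. Finally, $xf_1$ and $yf_2$ are coprime of degree $e+1$, so $xf_1u_1+yf_2u_2=0$ forces $u_1=u_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic} for $p<d$]
We have $H\ne0$ by \eqref{eq:Hodd} and Lemma~\ref{lem:two}. Put $r:=\#\cA_{\xx_1}$. By Lemma~\ref{lem:degree}, the nondegenerate $f$ with $B_{\xx_1}^{[r]}(f)\ne0$ form a dense open set $\mathcal U$. It has the required property by Proposition~\ref{prop:bound}.
\end{proof}

This completes the proof of Theorem~\ref{thm:GNP} for all primes $p\nmid d$.

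\end{document}
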